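# Rainbow linkages and rainbow clique subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every properly edge-coloured $n$-vertex graph of average degree at least $C(t^2+\log\log n)\log n$ contains a rainbow subdivision of $K_t$. The best previous bound was $Ct^2\log n\,(\log\log n)^6$. The result follows from a rainbow linkage theorem: average degree $C(k+\log\log n)\log n$ forces a rainbow $k$-linked subgraph. This is optimal up to the constant for $\log\log n\le k\le n^{0.99}$. We also prove that, for each fixed $t\ge3$, the rainbow Turán number of $K_t$-subdivisions has the same order of magnitude as that of cycles.

## 1. Introduction

Graphs are simple, edge-colourings are proper, and logarithms are natural unless indicated otherwise. A subgraph is *rainbow* if its edges have distinct colours. Let $\mathrm{ex}^*(n,\mathsf{TK}_t)$ be the maximum number of edges in a properly edge-coloured $n$-vertex graph with no rainbow subdivision of $K_t$. Write $\mathrm{ex}^*(n,\mathcal C)=\mathrm{ex}^*(n,\mathsf{TK}_3)$ for the case of cycles.

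### Previous results

Keevash, Mubayi, Sudakov and Verstraëte [7] observed that the hypercube gives $\mathrm{ex}^*(n,\mathcal C)=\Omega(n\log n)$. The best upper bound for cycles is $O(n\log n\log\log n)$, due to Alon, Bucić, Sauermann, Zakharov and Zamir [1]. Lin [9] recently gave a short proof of it.

For fixed $t$, the following average degrees were successively shown to force a rainbow subdivision of $K_t$.

| Authors | Average degree |
|---|---|
| Jiang, Methuku and Yepremyan [6] | $e^{O(\sqrt{\log n})}$ |
| Jiang, Letzter, Methuku and Yepremyan [5] | $(\log n)^{53}$ |
| Tomon [11] | $(\log n)^{6+o(1)}$ |
| Wang [13] | $(\log n)^{2+o(1)}$ |
| Kuang and Wang [8] | $Ct^2\log n\,(\log\log n)^6$ |

The last result allows $t$ to depend on $n$, and its paths have length $O(\log n\log\log n)$. It is conjectured that $\mathrm{ex}^*(n,\mathcal C)=O(n\log n)$, and more generally that $\mathrm{ex}^*(n,\mathsf{TK}_t)=O_t(n\log n)$; see Montgomery's survey [10].

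### New results

Call an edge-coloured graph *rainbow $k$-linked* if it has at least $2k$ vertices and the following holds. For any pairs of *terminals* $(a_1,b_1),\dots,(a_k,b_k)$ with $a_i\ne b_i$, there are $a_i$–$b_i$ paths $P_i$ such that

- their interiors are pairwise disjoint and contain no terminal, and
- no colour is used twice in $P_1,\dots,P_k$.

Different pairs may share terminals. Our main result is a rainbow analogue of the theorem of Bollobás and Thomason [3] that average degree $O(k)$ forces a $k$-linked subgraph.

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge3$ and $k\ge1$, every properly edge-coloured $n$-vertex graph of average degree at least
$$C(k+\log\log n)\log n$$
has a rainbow $k$-linked subgraph. For each choice of terminals in this subgraph, the paths can be chosen with total length at most $Ck\log n$.

Taking all pairs of $t$ vertices gives the following.

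**Corollary 2.** For $n,t\ge3$, every properly edge-coloured $n$-vertex graph of average degree at least $C(t^2+\log\log n)\log n$ contains a rainbow subdivision of $K_t$ with at most $Ct^2\log n$ edges.

For $t\le\sqrt{\log\log n}$, this matches the best bound known for a single rainbow cycle. For larger $t$ the bound is $O(t^2\log n)$, which removes the whole factor $(\log\log n)^6$ from [8].

We do not remove the remaining factor $\log\log n$ for fixed $t$. The next theorem shows that doing so is equivalent to the rainbow cycle conjecture.

**Theorem 3.** For all $n,t\ge3$,
$$\mathrm{ex}^*(n,\mathcal C)\le \mathrm{ex}^*(n,\mathsf{TK}_t)\le 4000\,t^{19}\,\mathrm{ex}^*(n,\mathcal C).$$

Two simple constructions complement the upper bounds.

**Proposition 4.**

(a) For $k\ge2$ and $n\ge2k$, some properly edge-coloured $n$-vertex graph of average degree $\Omega(k\log(n/k))$ has no rainbow $k$-linked subgraph.

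(b) For $t\ge3$ and $n\ge2t^4$, we have $\mathrm{ex}^*(n,\mathsf{TK}_t)=\Omega(t^2n\log n/\log t)$.

Thus Theorem 1 is tight up to a constant factor for $\log\log n\le k\le n^{0.99}$. Corollary 2 is tight up to a factor $O(\log t)$ for $\sqrt{\log\log n}\le t\le(n/2)^{1/4}$.

### Method

As in [1, 8, 9, 11, 13], we first pass to an extremal subgraph. Ours is a weighted version of Wang's log-maximal graphs [13], and it satisfies a log-Sobolev inequality. This inequality survives the deletion of any spectrally thin set of colours and vertices.

Each path is built from two random rainbow walks, which move only when the move decreases relative entropy efficiently. An exponential potential, as in online load balancing [2], keeps the accumulated probability of using each colour or vertex small. Tropp's matrix martingale method [12] then shows that the used colours and vertices form a thin set. All paths can therefore draw on one palette, which is why $k$ and $\log\log n$ appear additively.

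## 2. Splitting and labelling

**Lemma 5.** Let $G$ be properly edge-coloured, with $n$ vertices and at least $\Delta n$ edges, where $\Delta\ge1$ is an integer. Let $R_E,R_V$ be disjoint sets of size $N=8\Delta$. Then there exist

- a graph $G^*$ with $3n$ vertices, at least $\Delta n/2$ edges and maximum degree at most $\Delta$;
- a homomorphism $u\mapsto\bar u$ from $G^*$ to $G$ that is injective on edges;
- a *label* in $R_E$ for each colour, and a *label* in $R_V$ for each vertex of $G$,

with the following property. Let the vertices and edges of $G^*$ inherit labels from their images, and put $R(u,v)=\{\text{label of }uv,\ \text{label of }v\}$. Then
$$\text{for each }u\in V(G^*),\text{ the sets }R(u,v)\text{ with }v\sim u\text{ are pairwise disjoint.}\tag{P}$$

*Proof.* Keep exactly $\Delta n$ edges. Split each vertex $v$ into $\lceil\deg(v)/\Delta\rceil$ copies of degree at most $\Delta$. This gives at most $3n$ vertices, and we add isolated copies to reach $3n$.

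Label the colours and vertices of $G$ independently and uniformly. Delete an edge $uv$ if $R(u,v)$ meets $R(u,w)$ for another neighbour $w$ of $u$, or if the same holds with $u$ and $v$ interchanged. The edges at $u$ have distinct colours and lead to copies of distinct vertices. So each edge is deleted with probability at most $4\Delta/N=1/2$, and some outcome retains at least half of the edges. ∎

Edges with distinct labels have distinct colours. We write $R=R_E\cup R_V$.

**Parameters for Sections 3–6.** Let $C_0$ be a sufficiently large absolute constant, and put
$$K=C_0(k+\log\log n),\qquad \Delta=\lceil36K\log n\rceil,\qquad N=8\Delta,\qquad \varepsilon=e^{-K/20000}.$$
Then $K\le N\le300K\log n$. We absorb lower-order factors into exponentials using $K\ge C_0$ and $e^k\log n=e^{K/C_0}$. If $C\ge74C_0$, the graph $G$ in Theorem 1 has at least $\Delta n$ edges. Fix $G^*$ as in Lemma 5.

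## 3. A log-Sobolev subgraph

For $x,y\ge0$ let $h(x,y)=xy/(x+y)$, with $h(0,0)=0$. Then $h(x,y)\le\min(x,y)$. By Cauchy–Schwarz,
$$h(x,y)(a\pm b)^2\le xa^2+yb^2\qquad(a,b\in\mathbb R).\tag{1}$$

For a probability measure $\pi$ and a function $g\ge0$, write
$$\operatorname{Ent}_\pi(g)=\sum_u\pi_ug_u\log\frac{g_u}{\mathbb E_\pi g}=\inf_{a>0}\sum_u\pi_u\Big(g_u\log\frac{g_u}{a}-g_u+a\Big).\tag{2}$$
The terms of the last sum are nonnegative. Indeed, applying $\log y\ge1-1/y$ with $y=\sqrt{x/a}$ gives
$$x\log(x/a)-x+a\ge(\sqrt x-\sqrt a)^2.\tag{3}$$
If $\mu=g\pi$ is a probability measure, then $\operatorname{Ent}_\pi(g)$ is the relative entropy $D(\mu\|\pi)$.

**Lemma 6.** There is a probability measure $\pi$ on $V(G^*)$, with support $V$, such that $\Gamma=G^*[V]$ has the following properties.

(i) The minimum degree of $\Gamma$ is at least $K$, and $\log(1/\pi_u)\le\Delta/K$ for all $u\in V$.

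(ii) With $h_{uv}=h(\pi_u,\pi_v)$, every $f:V\to\mathbb R$ satisfies
$$K\operatorname{Ent}_\pi(f^2)\le\mathcal E(f):=\sum_{uv\in E(\Gamma)}h_{uv}(f_u-f_v)^2.$$

*Proof.* Let $\pi$ maximise the continuous function
$$\Phi(\mu)=\sum_{uv\in E(G^*)}h(\mu_u,\mu_v)+K\sum_u\mu_u\log\mu_u$$
over probability measures on $V(G^*)$, and put $\Lambda=\Phi(\pi)$. The uniform measure shows that $\Lambda\ge\Delta/12-K\log(3n)\ge K$.

For $u\in V$ let $\alpha_u=\sum_{v\in N_\Gamma(u)}\pi_v^2/(\pi_u+\pi_v)^2$. By Lagrange multipliers, $\alpha_u+K\log\pi_u$ is constant on $V$. Averaging against $\pi$ identifies the constant:
$$\alpha_u+K\log\pi_u=\Lambda\qquad(u\in V).\tag{4}$$
Since $\alpha_u\le\deg_\Gamma(u)\le\Delta$, this proves (i).

For (ii), normalise $f$ so that $\mu=f^2\pi$ is a probability measure. Average (4) against $\mu$ and use $\Phi(\mu)\le\Lambda$. This gives
$$
K\operatorname{Ent}_\pi(f^2)\le\sum_{uv\in E(\Gamma)}\left(\frac{\pi_v^2\mu_u+\pi_u^2\mu_v}{(\pi_u+\pi_v)^2}-\frac{\mu_u\mu_v}{\mu_u+\mu_v}\right)
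=\sum_{uv\in E(\Gamma)}\frac{h_{uv}^2(f_u^2-f_v^2)^2}{\mu_u+\mu_v},
$$
where terms with $\mu_u+\mu_v=0$ are omitted. By (1), $h_{uv}(f_u+f_v)^2\le\mu_u+\mu_v$. Hence the last sum is at most $\mathcal E(f)$. ∎

Let $L$ be the self-adjoint operator on $L^2(\pi)$ with $\langle f,Lf\rangle=\mathcal E(f)$. Then $I-L/\Delta$ is a reversible Markov kernel. We use two standard consequences of the log-Sobolev inequality (ii); see [4, Lemma 3.1 and Theorem 3.5].

- **Spectral gap.** On the space $\mathbf 1^\perp$ of mean-zero functions, $L\succeq2K\,I$.
- **Hypercontractivity.** For $s>0$ and $q=1+e^{4Ks}$, we have $\|e^{-sL}\|_{2\to q}\le1$.

Take $s=1/24$, and let $q'$ be the exponent conjugate to $q$. By duality, $\|e^{-sL}\|_{q'\to2}\le1$. Since $\|\mathbf 1_u/\pi_u\|_{q'}=\pi_u^{-1/q}$, Lemma 6(i) gives
$$\operatorname{tr}e^{-L/12}=\sum_u\pi_u\big\|e^{-sL}(\mathbf 1_u/\pi_u)\big\|_2^2\le\max_u\pi_u^{-2/q}\le\exp\big(74e^{-K/6}\log n\big).$$
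Writing $\operatorname{tr}_0$ for the trace on $\mathbf 1^\perp$, we obtain
$$\tau:=\operatorname{tr}_0e^{-L/12}=\operatorname{tr}e^{-L/12}-1\le\varepsilon/2.\tag{5}$$

## 4. Thin sets of labels

For each $r\in R$, define a self-adjoint operator $M_r$ on $L^2(\pi)$ by the quadratic form
$$
\langle f,M_rf\rangle=
\begin{cases}
\displaystyle\sum_{uv\in E(\Gamma)\text{ labelled }r}h_{uv}(f_u-f_v)^2,&r\in R_E,\\[3ex]
\displaystyle\sum_{v\in V\text{ labelled }r}\ \min_{z\in\mathbb R}\sum_{u\in N_\Gamma(v)}h_{uv}(f_u-z)^2,&r\in R_V.
\end{cases}
$$
For $F\subseteq R$ put $M_F=\sum_{r\in F}M_r$. Then
$$M_r\mathbf 1=0,\qquad 0\preceq M_r\preceq I,\qquad M_R\preceq3L.\tag{6}$$
For $r\in R_E$, the bound $M_r\preceq I$ follows from (1), because the edges labelled $r$ form a matching. For $r\in R_V$, take $z=0$ and note that each vertex has at most one neighbour labelled $r$. For the last bound in (6), take $z=f_v$.

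Call $F\subseteq R$ **thin** if $M_F\preceq L/6$. Subsets of thin sets are thin. By (6) and the spectral gap, every set of at most $K/3$ labels is thin.

Suppose $F\subseteq R$, and $W\subsetneq V$ is a set of vertices whose labels lie in $F$. Let $\Gamma(F,W)$ be obtained from $\Gamma$ by deleting $W$ and all edges with labels in $F$. Let $\pi'$ be $\pi$ conditioned on $V\setminus W$, and put $h'_{uv}=h(\pi'_u,\pi'_v)=h_{uv}/\pi(V\setminus W)$.

**Lemma 7.** If $F$ is a union of at most five thin sets, then every probability measure $\mu=g\pi'$ on $V\setminus W$ satisfies
$$\frac K6D(\mu\|\pi')\le\sum_{uv\in E(\Gamma(F,W))}h'_{uv}(\sqrt{g_u}-\sqrt{g_v})^2.$$

*Proof.* Extend $\sqrt g$ to a function $f$ on $V$ with $\mathcal E(f)$ as small as possible. For each $v\in W$, the value $z=f_v$ then minimises $\sum_{u\sim v}h_{uv}(f_u-z)^2$. So the deleted edges contribute at most $\langle f,M_Ff\rangle\le\frac56\mathcal E(f)$ to $\mathcal E(f)$. The remaining edges contribute at least
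$$\tfrac16\mathcal E(f)\ge\tfrac K6\operatorname{Ent}_\pi(f^2)\ge\tfrac K6\,\pi(V\setminus W)\operatorname{Ent}_{\pi'}(g).$$
The last step drops the nonnegative terms indexed by $W$ in (2). ∎

Let $S_1,\dots,S_T$ be random subsets of $R$, each of size at most two, adapted to a filtration $(\mathcal F_i)$. The **load** of $r\in R$ is the random variable
$$\beta(r)=\sum_{i=1}^T\mathbb P(r\in S_i\mid\mathcal F_{i-1}).$$

**Lemma 8.** The probability that all loads are at most $1/150$ and $\bigcup_iS_i$ is not thin is at most $\tau$.

*Proof.* We work on $\mathbf 1^\perp$. We use the following consequence of Lieb's concavity theorem (see [12]): for a fixed self-adjoint $H$ and a random self-adjoint $Y$,
$$\mathbb E\operatorname{tr}e^{H+Y}\le\operatorname{tr}\exp\big(H+\log\mathbb Ee^Y\big).$$

Put $Y_i=M_{S_i}$ and $\bar Y_i=\mathbb E[Y_i\mid\mathcal F_{i-1}]$. Since $0\preceq Y_i\preceq2I$, we have $e^{Y_i}\preceq I+4Y_i$. Therefore
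$$\log\mathbb E[e^{Y_i}\mid\mathcal F_{i-1}]\preceq\mathbb E[e^{Y_i}\mid\mathcal F_{i-1}]-I\preceq4\bar Y_i.$$
The trace exponential is monotone, so
$$Z_j=\operatorname{tr}_0\exp\Big(-\frac L{12}+\sum_{i\le j}(Y_i-4\bar Y_i)\Big)$$
is a nonnegative supermartingale with $Z_0=\tau$.

Let $F=\bigcup_iS_i$. On the event in the lemma,
$$4\sum_i\bar Y_i=4\sum_r\beta(r)M_r\preceq\frac{12}{150}L\preceq\frac L{12}.$$
The exponent in $Z_T$ is then at least $M_F-L/6$, which has a positive eigenvalue. So $Z_T\ge1$ on this event, and Markov's inequality finishes the proof. ∎

## 5. A rainbow walk with small loads

Put
$$\ell=\lceil12N/K\rceil\le13N/K,\qquad p_0=\lfloor K/2000\rfloor,\qquad m=p_0\ell\le N/150,\qquad\lambda=K/120.$$

**Lemma 9.** Let $F$ be a union of at most four thin sets, let $W$ and $\pi'$ be as in Section 4, and let $x\in V\setminus W$. Fix any ordering of $R$, and use it to identify $R$ with $\{1,\dots,2N\}$. There is a random process $(c_i,X_i)_{i=1}^m$, starting from $X_0=x$, with the following properties.

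(a) The $c_i$ are independent uniform elements of $R_E$, and $\{c_1,\dots,c_m\}$ is thin with probability at least $1-\tau$. At step $i$ the walk $X$ either stays put or moves along an edge of $\Gamma(F,W)$ labelled $c_i$. It stays put if $c_i\in\{c_1,\dots,c_{i-1}\}$.

(b) The conditional law $\mu_m$ of $X_m$ given $c_1,\dots,c_m$ satisfies $\mathbb E\,d_{\rm TV}(\mu_m,\pi')\le\varepsilon$.

(c) Let $S_i=R(X_{i-1},X_i)$ if the walk moves at step $i$, and $S_i=\emptyset$ otherwise. The loads with respect to the natural filtration of the process satisfy
$$\mathbb E\sum_{j=1}^Je^{\lambda\beta(j)}\le100J\qquad(1\le J\le2N).$$

*Proof.* Divide the steps into phases $p=0,\dots,p_0-1$ of $\ell$ steps each, and put $z_p=2^{-p}N$. Each $c_i$ is drawn uniformly and independently of the past. Let $Q_i=\{c_1,\dots,c_i\}$. Lemma 8, applied to the sets $\{c_i\}$, shows that $Q_m$ is thin with probability at least $1-\tau$. Let $\mu_i$ denote the conditional law of $X_i$ given $c_1,\dots,c_i$.

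**The walk.** Consider step $i$, in phase $p$. If $Q_{i-1}$ is not thin, the walk stays put and no edge is called active.

Otherwise write $\mu=\mu_{i-1}=g\pi'$. Orient each edge $uv$ of $\Gamma(F\cup Q_{i-1},W)$ with $g_u>g_v$ from $u$ to $v$, and ignore the edges with $g_u=g_v$. The *flux*, *efficiency* and *energy* of $u\to v$ are respectively
$$\phi_{uv}=h'_{uv}(g_u-g_v),\qquad
\rho_{uv}=\frac{\sqrt{g_u}-\sqrt{g_v}}{\sqrt{g_u}+\sqrt{g_v}},\qquad
\mathcal E_{uv}=\rho_{uv}\phi_{uv}=h'_{uv}(\sqrt{g_u}-\sqrt{g_v})^2.$$
Since $h'_{uv}\le\pi'_u$, we have
$$\phi_{uv}\le\mu(u),\qquad \rho_{uv}\le1,\qquad\mathcal E_{uv}\le4\rho_{uv}^2\,\mu(u).\tag{7}$$

A label $j\in R(u,v)$ *blocks* the edge $u\to v$ if $\rho_{uv}<(z_p/j)^{2/3}$. The unblocked oriented edges labelled $c_i$ are *active*. They form a matching by (P). If $X_{i-1}=u$ and $u\to v$ is active, the walk moves to $v$ with probability $\phi_{uv}/\mu(u)$. In all other cases it stays put. This gives (a).

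**Entropy decay.** The step transfers mass $\phi_{uv}$ along each active edge. This replaces both $g_u$ and $g_v$ by
$$\bar g=\frac{\pi'_ug_u+\pi'_vg_v}{\pi'_u+\pi'_v}.$$
By (3) and (1), the relative entropy decreases on this edge by
$$\sum_{w\in\{u,v\}}\pi'_w\Big(g_w\log\frac{g_w}{\bar g}-g_w+\bar g\Big)\ge\sum_{w\in\{u,v\}}\pi'_w\big(\sqrt{g_w}-\sqrt{\bar g}\big)^2\ge\mathcal E_{uv}.$$
Set $D_i=D(\mu_i\|\pi')$ if $Q_i$ is thin, and $D_i=0$ otherwise. In all cases,
$$D_{i-1}-D_i\ge\sum_{u\to v\text{ active at step }i}\mathcal E_{uv}.\tag{8}$$

Suppose $Q_{i-1}$ is thin. By Lemma 7, the oriented edges have total energy at least $KD_{i-1}/6$. By (P), each label blocks at most one edge out of each vertex. So by (7), the blocked edges have total energy at most
$$4\sum_{j\ge1}\min\{1,(z_p/j)^{4/3}\}\le4\int_0^\infty\min\{1,(z_p/y)^{4/3}\}\,dy=16z_p.$$
Each unblocked edge becomes active with probability $1/N$. If $Q_{i-1}$ is not thin, then $D_{i-1}=D_i=0$. Hence
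$$\mathbb ED_i\le\Big(1-\frac K{6N}\Big)\mathbb ED_{i-1}+\frac{16z_p}N.$$
Iterating over one phase gives $\mathbb ED_{(p+1)\ell}\le e^{-2}\,\mathbb ED_{p\ell}+96z_p/K$.

By Lemma 6(i), $D_0=\log(1/\pi'_x)\le N/K$. Since $300e^{-2}+96<150$, induction gives
$$\mathbb ED_{p\ell}\le300z_p/K\qquad(0\le p\le p_0).\tag{9}$$
Pinsker's inequality and Jensen's inequality now yield
$$\mathbb E\,d_{\rm TV}(\mu_m,\pi')\le\tau+\sqrt{150\cdot2^{-p_0}N/K}\le\varepsilon.$$
This proves (b).

**Loads.** Let $\beta_p(j)$ be the contribution of phase $p$ to $\beta(j)$. Its expectation is the expected number of moves in that phase that use the label $j$.

A move $u\to v$ uses two labels $j$, and both satisfy $(z_p/j)^{2/3}\le\rho_{uv}$. Given $c_1,\dots,c_i$, an active edge $u\to v$ is traversed at step $i$ with probability $\phi_{uv}$. Since $\rho_{uv}\phi_{uv}=\mathcal E_{uv}$, summing (8) over the phase and using (9) gives
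$$\sum_j(z_p/j)^{2/3}\,\mathbb E\beta_p(j)\le2\,\mathbb ED_{p\ell}\le600z_p/K.\tag{10}$$

There is also a deterministic bound. By (P), at most one edge out of the current position uses $j$, and that edge can be traversed only if its edge label is drawn. So one step adds at most $1/N$ to $\beta(j)$, and
$$\lambda\beta_p(j)\le\frac{13}{120}<\frac{\log2}6.$$
Moreover $\beta_p(j)=0$ if $j<z_p$, because efficiencies are at most $1$. If $j\ge z_p$, it follows that at most $1+\log_2(j/z_p)$ of the phases $0,\dots,p$ contribute to $\beta(j)$. Thus
$$\exp\Big(\lambda\sum_{p'\le p}\beta_{p'}(j)\Big)\le2(j/z_p)^{1/6}.$$
Telescoping over the phases with the inequality $e^{a+b}-e^a\le be^{a+b}$, we obtain
$$e^{\lambda\beta(j)}-1\le2\lambda\sum_{p:\,z_p\le j}(j/z_p)^{1/6}\beta_p(j).$$

For $j\le J$ we have $(j/z_p)^{1/6}\le(J/z_p)^{5/6}(z_p/j)^{2/3}$. Therefore (10) gives
$$\mathbb E\sum_{j\le J}\big(e^{\lambda\beta(j)}-1\big)\le\frac{1200\lambda}K\sum_{p:\,z_p\le J}J^{5/6}z_p^{1/6}\le\frac{10J}{1-2^{-1/6}}<99J.$$
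This proves (c). ∎

We record two consequences of (c). First, summation by parts gives
$$\mathbb E\sum_jw_je^{\lambda\beta(j)}\le100\sum_jw_j\qquad\text{whenever }w_1\ge\dots\ge w_{2N}\ge0.\tag{11}$$
Second, taking $J=2N$ shows that the expected number of moves is at most
$$\mathbb E\sum_j\beta(j)\le200N/\lambda=O(\log n).\tag{12}$$

## 6. Proof of Theorem 1

Let $G_0\subseteq G$ be the image of $\Gamma$. It has minimum degree at least $K\ge2k$. We show that $G_0$ is rainbow $k$-linked.

Fix pairs $(a_i,b_i)$ in $G_0$, and fix a preimage in $V$ of each terminal. The set $F^0$ of labels of terminals has size at most $2k\le K/3$, so it is thin.

We run $k$ rounds. Round $i$ constructs a *first walk* from the preimage of $a_i$ and a *second walk* from the preimage of $b_i$. Let $F^1$ be the set of labels used so far by the first walks, and let $B^1(r)$ be the sum of their loads on $r$. Define $F^2$ and $B^2(r)$ in the same way for the second walks.

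**Round $i$.** If $F^1$ or $F^2$ is not thin, do nothing. Otherwise put $F=F^0\cup F^1\cup F^2$. Let $W$ consist of all $v\in V$ such that $\bar v\notin\{a_i,b_i\}$ and $\bar v$ is either a terminal or the image of a vertex visited in an earlier round. All vertices of $W$ have labels in $F$.

1. The first walk is given by Lemma 9 for $(F,W)$, with $R$ ordered by decreasing $B^1$. Let $\mathbf c=(c_1,\dots,c_m)$ be its sequence of drawn labels, and let $Q=\{c_1,\dots,c_m\}$.
2. If $Q$ is not thin, there is no second walk. Otherwise, conditionally on $\mathbf c$, the second walk is given by Lemma 9 for $(F\cup Q,W)$, with $R$ ordered by decreasing $B^2$.
3. Conditionally on the earlier rounds and on $\mathbf c$, these rules specify the law of each of the two processes. Couple them by taking a maximal coupling of their endpoints, and then sampling each process conditionally on its endpoint.

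The two walks use the same set $W$, so they have the same target measure $\pi'$. By Lemma 9(a) and (b), in a round that is carried out, the probability that $Q$ is not thin or that the endpoints differ is at most $\tau+2\varepsilon\le3\varepsilon$.

**The used labels stay thin.** Fix $s\in\{1,2\}$, and put $\Psi=\sum_re^{\lambda B^s(r)}$. Initially $\Psi=2N$. By (11) with $w_r=e^{\lambda B^s(r)}$, each round multiplies $\mathbb E\Psi$ by at most $100$. So at the end of the process,
$$\mathbb P\Big(\max_rB^s(r)>\frac1{150}\Big)\le2N\cdot100^k\,e^{-K/18000}\le\varepsilon.$$

Now apply Lemma 8 to the concatenated steps of all the walks of type $s$. We use a different filtration for each $s$.

- For $s=1$, in each round reveal the first process step by step, and then reveal the rest of the round.
- For $s=2$, in each round reveal $\mathbf c$, then the second process step by step, and then the rest of the round.

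The additional revelations, and the steps of absent walks, are assigned the empty set of labels. The coupling preserves the law of the first process given the earlier rounds. It also preserves the law of the second process given the earlier rounds and $\mathbf c$. Hence the loads for these filtrations are exactly $B^s(r)$.

It follows that the final set $F^s$ is thin with probability at least $1-\varepsilon-\tau\ge1-2\varepsilon$. If both final sets are thin, then every round was carried out.

**Conclusion.** With probability at least $1-(3k+4)\varepsilon>1/2$, all rounds are carried out and the two walks of each round have the same endpoint. By (12) and Markov's inequality, with probability at least $1/2$ the total number of moves is $O(k\log n)$. Fix an outcome with both properties.

The two walks of round $i$ project to an $a_i$–$b_i$ walk in $G_0$, which contains an $a_i$–$b_i$ path $P_i$. By the choice of $W$, the interior of $P_i$ avoids all terminals and all earlier paths. No walk repeats an edge label or uses an edge label from an earlier round, and the second walk of a round avoids the set $Q$ of that round. So no colour is used twice in $P_1,\dots,P_k$. ∎

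## 7. Subdivisions versus cycles

*Proof of Theorem 3.* The first inequality is immediate. For the second, write $X=\mathrm{ex}^*(n,\mathcal C)$, so that $X\ge n-1$. Averaging over $n$-vertex subsets gives
$$\mathrm{ex}^*(3n,\mathcal C)\le X\binom{3n}2\Big/\binom n2\le12X.$$

Let $G$ have $n$ vertices and no rainbow subdivision of $K_t$. Put $k=\binom t2$ and $\Delta=\lfloor e(G)/n\rfloor$. If $\Delta<6t$, then $e(G)\le6tn\le9tX$. So assume $\Delta\ge6t$, and take $G^*$ and $N=8\Delta$ from Lemma 5.

A *sample* keeps each vertex and each colour of $G$ independently with probability $p=t^{-3}$. Call a pair of distinct vertices of $G$ *bad* if, with probability at least $t^{-2}$, they are not joined by a rainbow path whose colours and interior vertices are all kept. A *cherry* is a two-edge path $uxv$ in $G^*$; its image is a two-edge path in $G$. Let $\mathcal B$ be the set of cherries $uxv$ for which $\{\bar u,\bar v\}$ is bad. We bound $|\mathcal B|$ from both sides.

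**Lower bound.** We claim that any $t$ vertices of $G$ include a bad pair. Suppose some $t$ vertices do not. Create one class for each of their $k$ pairs. Independently assign each vertex and each colour of $G$ to at most one class, choosing each class with probability $p$.

With probability at least $1-kt^{-2}-tkp>0$, every pair is joined by a rainbow path with colours and interior in its own class, and none of the $t$ vertices lies in a class. These paths form a rainbow subdivision of $K_t$, a contradiction.

By averaging over $t$-sets of neighbours, at least a $1/k$ fraction of the cherries centred at any vertex of degree at least $t$ lie in $\mathcal B$. The average degree of $G^*$ is at least $\Delta/3\ge2t$. So by convexity,
$$|\mathcal B|\ge\frac1k\sum_{x\in V(G^*)}\left(\binom{\deg x}2-k\right)\ge\frac{3n}k\cdot\frac{(\Delta/3)^2}4\ge\frac{n\Delta^2}{6t^2}.\tag{13}$$

**Upper bound.** Take a sample. Let $G'\subseteq G$ consist of the kept vertices and the edges between them with kept colours. A cherry in $\mathcal B$ *survives* if its image lies in $G'$ but is not contained in any rainbow cycle of $G'$.

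Fix $uxv\in\mathcal B$. Consider the event that there is no rainbow $\bar u$–$\bar v$ path which has kept colours and kept interior, and which avoids $\bar x$ and the two colours of the cherry. This event has probability at least $t^{-2}$. It is independent of whether the three vertices and two colours of the cherry are kept. If it occurs and those five objects are kept, the cherry survives. So we may fix a sample in which at least $p^5t^{-2}|\mathcal B|=t^{-17}|\mathcal B|$ cherries survive.

The two edge labels of a cherry are distinct, by (P). By averaging, we can partition $R_E$ into pairs so that, for at least a $1/N$ fraction of the surviving cherries, the two edge labels form one of the pairs. For each such cherry $uxv$, draw an auxiliary edge $uv$, and colour it by that pair of labels.

By (P), each auxiliary colour class has maximum degree at most two. From each class keep a matching containing at least a third of its edges. We obtain a properly edge-coloured multigraph $A$ on $3n$ vertices with
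$$e(A)\ge\frac{|\mathcal B|}{3Nt^{17}}.$$

We claim that $A$ has no rainbow cycle, including cycles of length two. Such a cycle would give a closed walk $y_0y_1\dots y_{2q}$ in $G'$ with distinct colours, in which $y_{i-1}y_iy_{i+1}$ is the image of a surviving cherry for every odd $i$. Choose $a<b$ with $y_a=y_b$ and $b-a$ minimal. Then $b-a\ge3$, and $y_a\dots y_b$ is a rainbow cycle of $G'$. One of $a+1$ and $a+2$ is odd, so this cycle contains the image of a surviving cherry. This contradiction proves the claim.

Parallel edges of $A$ would have different colours, so $A$ is simple. Therefore $e(A)\le12X$, and $|\mathcal B|\le288\,\Delta t^{17}X$. Comparing this with (13) gives
$$e(G)\le2\Delta n\le3456\,t^{19}X.\qquad∎$$

## 8. Lower bounds

*Proof of Proposition 4.* Each construction below has between $n/2$ and $n$ vertices. We pad it with isolated vertices, which reduces the average degree by a factor of at most two.

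(a) Put $s=k-1$ and $m=\lfloor\log_2(n/s)\rfloor$. On the vertex set $\mathbb F_2^m\times\mathbb Z_s$, join $(x,a)$ to $(x+e_i,b)$ by an edge of colour $(i,a+b)$, for all $x,i,a,b$. This graph is properly coloured and $sm$-regular.

Suppose it has a rainbow $k$-linked subgraph. Like every $k$-linked graph, this subgraph has minimum degree at least $2k-1$. Take one of its edges, say in direction $i$. In the subgraph, each end of this edge has at least $2k-1-s=k$ neighbours on its own side of the cut defined by coordinate $i$. So we can choose distinct $a_1,\dots,a_k$ on one side and distinct $b_1,\dots,b_k$ on the other. Linking them requires $k$ colours across the cut, but only $k-1$ colours cross it.

(b) Put
$$m=\lfloor\log_2n\rfloor,\qquad g=\Big\lfloor\frac m{2\log_2t}\Big\rfloor\ge2,\qquad d=\Big\lfloor\frac{gt(t-1)}6\Big\rfloor\ge g.$$
Then
$$\sum_{i<g}\binom di<(ed/g)^g\le t^{2g}\le2^m.$$
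So, as in the Gilbert–Varshamov bound, we can greedily choose $d$ vectors in $\mathbb F_2^m$ such that no nonempty set of at most $g$ of them sums to zero. Their Cayley graph, coloured by generators, is $d$-regular and uses $d$ colours. Each of its rainbow cycles has more than $g$ edges.

In a rainbow subdivision of $K_t$, each of the $\binom t3$ triangles of $K_t$ gives a rainbow cycle, and each edge lies in exactly $t-2$ of these cycles. The subdivision would therefore have more than $g\binom t3/(t-2)\ge d$ edges, which is impossible with $d$ colours. Finally, $d=\Omega(t^2\log n/\log t)$. ∎
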